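\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\langle\cdot\rangle}

\title[Global solutions of the mCH equation]
{Global existence for the modified Camassa--Holm equation via an ordinary differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Yang, Fan and Liu that the modified Camassa--Holm (mCH) equation with linear dispersion has a unique global solution for small momentum in $H^{2,1}(\R)$. In the reciprocal space variable, the angle $\arctan m$ solves an ordinary differential equation whose vector field is Lipschitz on sublevel sets of a conserved energy. Existence, uniqueness and Lipschitz dependence then follow together from Picard's theorem. The smallness condition is explicit and involves only the $H^1$ norm. We also show that the Lipschitz statement has to be read in the reciprocal variable, because it fails in the original one.
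\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main result}

This paper concerns global solutions of the Cauchy problem for the modified Camassa--Holm (mCH) equation
\begin{align}
&m_t+\big((u^2-u_x^2)m\big)_x+\kappa u_x=0,\qquad m=u-u_{xx},\quad t>0,\ x\in\R,\label{mch}\\
&m(0,x)=m_0(x),\label{data}
\end{align}
with $\kappa>0$. The equation goes back to Fokas \cite{Fo}, Fuchssteiner \cite{Fu}, and Olver and Rosenau \cite{OR}, and it arises as a shallow water model \cite{CHL}. It is locally well posed for $m_0\in H^s$, $s>1/2$ \cite{GLOQ}, and its solutions can blow up in finite time \cite{CLQZ}.

Yang, Fan and Liu \cite[Theorem 1.1]{YFL} used inverse scattering to obtain a unique global solution for small $m_0\in H^{2,1}(\R)$, together with locally Lipschitz dependence on the data. Later Li, Liu and Zhu \cite{LLZ} constructed conserved functionals of $m$ and obtained global solutions for certain data $u_0\in H^s$, $s\ge3$. (We rely on the account of their work in \cite{LTT}.) This suggests a proof without scattering theory. Such a proof would still need the quasilinear local theory, a blow-up criterion, and separate arguments for the weight and for the dependence on the data. Our purpose is to replace all of these by one elementary inequality, \eqref{lip} below.

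The substitution $u(t,x)=\sqrt{\kappa/2}\,\tilde u(\kappa t/2,x)$ reduces \eqref{mch} to the case $\kappa=2$, which we assume from now on. Put
\begin{equation}\label{defY}
q=\sqrt{1+m^2},\qquad Y(x)=x-\int_x^{+\infty}(q-1)\,ds,\qquad
E(m)=\int_\R\Big(\frac{m_x^2}{q^5}+\frac{m^2}{q}\Big)dx .
\end{equation}
We call $y=Y(x)$ the reciprocal variable. At each time we write $\hat m=m\circ Y^{-1}$ for the momentum as a function of $y$.

\begin{theorem}\label{main}
Let $m_0\in H^{2,1}(\R)$ satisfy $E(m_0)<4$, which holds in particular if $\|m_0\|_{H^1}<2$. Then \eqref{mch}--\eqref{data} has a unique global solution $m\in C([0,+\infty),H^{2,1}(\R))$. On this open set of data, for every $T>0$:
\begin{itemize}
\item[(a)] the map $\hat m_0\mapsto\hat m$ is locally Lipschitz from $H^{2,1}(\R_y)$ to $C([0,T],H^{2,1}(\R_y))$;
\item[(b)] the map $m_0\mapsto m$ is continuous from $H^{2,1}(\R_x)$ to $C([0,T],H^{2,1}(\R_x))$, and locally Lipschitz from $H^{2,1}(\R_x)$ to $C([0,T],H^{1,1}(\R_x))$.
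\end{itemize}
\end{theorem}

For general $\kappa$ the sufficient condition is $\|m_0\|_{H^1}^2<2\kappa$. The statement in \cite{YFL} does not specify the space variable or the topology in time for the Lipschitz property. The difference estimates there are made in $y$, with constants depending on $t$, and this is the assertion (a). The dependence on $T$ cannot be removed (Remark \ref{time}). Read in the variable $x$, the assertion is false:

\begin{proposition}\label{false}
Let $T>0$. On no ball about the origin of $H^{2,1}(\R_x)$ is the map $m_0\mapsto m$ uniformly continuous into $C([0,T],H^2(\R_x))$.
\end{proposition}

The proof of Theorem \ref{main} follows the scheme
\[
\begin{CD}
m_0 @>{\ \theta=\arctan\hat m\ }>> \theta_0\\
@VVV @VV{\theta_t=F(\theta)}V\\
m(t) @<{\ \hat m=\tan\theta\ }<< \theta(t)
\end{CD}
\]
and rests on two facts.
\begin{itemize}
\item[(1)] The energy $E$ is conserved, and $\cos\theta\ge1-E/4$.
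\item[(2)] The vector field $F$ is obtained by solving two scalar linear equations of first order. On each set $\{E<c\}$ with $c<4$ it is globally Lipschitz in $H^{2,1}$.
\end{itemize}

Several ingredients are known. The angle variable and the equations it satisfies are due to Matsuno \cite{Ma}. The functional $E$ is a linear combination of the two functionals of \cite{LLZ}, and its density also appears in the expansion of the Jost solutions in \cite{YFL}. Pelinovsky and Sakovich \cite{PS} used the analogous angle and conserved quantities to obtain small global solutions of the short-pulse equation. The reduction to an equation in a Banach space follows the spirit of Bressan and Constantin \cite{BC} for the Camassa--Holm equation, and of Gao and Liu \cite{GL} for \eqref{mch} with $\kappa=0$. Non-uniform dependence for $\kappa=0$ is due to Himonas and Mantzavinos \cite{HM}, and we prove Proposition \ref{false} by the moving bump method used by Inci \cite{In}. What we add is the estimate in (2) and the observation that, with (1), it gives the whole theorem. No result from these papers is used in the proofs.

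Section \ref{s2} transforms \eqref{mch} into the equation for $\theta$. Section \ref{s3} proves (1) and (2). Section \ref{s4} proves Theorem \ref{main} and, separately, Proposition \ref{false}.

\medskip
\noindent{\bf Notations.} All functions are real. We write $\|\cdot\|_p$ for the $L^p$ norm, $\|f\|_{H^1}^2=\|f\|_2^2+\|f'\|_2^2$, $\langle x\rangle=(1+x^2)^{1/2}$, and
\[
\|f\|_{H^{k,1}}=\sum_{j=0}^k\|\wt f^{(j)}\|_2,\qquad L^{2,1}=H^{0,1}.
\]
Sobolev's inequality gives
\begin{equation}\label{sob}
\|\wt f\|_\infty\le C\|f\|_{H^{1,1}}.
\end{equation}
Let $G$ be smooth near a compact interval $I$ and let $k\in\{1,2\}$. By \eqref{sob} and the chain rule,
\begin{equation}\label{sup}
\|G(f)-G(g)\|_{H^{k,1}}\le C\|f-g\|_{H^{k,1}}
\end{equation}
for $I$-valued $f,g$ in a bounded subset of $H^{k,1}$. A solution of \eqref{mch} on $[0,T]$ is a function $m\in C([0,T],H^{2,1})$ that satisfies the equation in distributions, with $u=(1-\partial_x^2)^{-1}m$.

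\section{Reciprocal transformation}\label{s2}

In this section we pass from $m(t,x)$ to $\theta(t,y)$, first at a fixed time and then in the equation.

\subsection{The angle variable}
For $m\in H^{2,1}$ let $X=Y^{-1}$ and $\theta=\arctan(m\circ X)$. Since $Y'=q$, we have $X'=\cos\theta$ and
\begin{equation}\label{defX}
X(y)=y+\int_y^{+\infty}(1-\cos\theta)\,ds.
\end{equation}
Conversely, any $\theta$ in the open set $\mathcal A=\{\theta\in H^{2,1}:\|\theta\|_\infty<\pi/2\}$ determines $X$ by \eqref{defX}, and then $m=\tan\theta\circ X^{-1}$. The chain rule gives
\begin{align}
\theta\circ Y&=\arctan m,&\theta'\circ Y&=\frac{m'}{q^3},&\theta''\circ Y&=\frac{m''}{q^4}-\frac{3m(m')^2}{q^6},\label{ch1}\\
m\circ X&=\tan\theta,&m'\circ X&=\frac{\theta'}{\cos^3\theta},&m''\circ X&=\frac{\theta''+3(\theta')^2\tan\theta}{\cos^4\theta}.\label{ch2}
\end{align}
In particular,
\[
E(m)=\mathcal E(\theta):=\int_\R\big(\theta_y^2+\sin^2\theta\big)\,dy .
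\]

\begin{lemma}\label{change}
The map $m\mapsto\theta$ is a homeomorphism from $H^{2,1}$ onto $\mathcal A$. Bounded sets of $m$ correspond to bounded sets of $\theta$ on which $\cos\theta$ is bounded away from zero. On such sets,
\begin{equation}\label{bilip}
C^{-1}\|m-\tilde m\|_{H^{1,1}}\le\|\theta-\tilde\theta\|_{H^{1,1}}\le C\|m-\tilde m\|_{H^{1,1}}.
\end{equation}
\end{lemma}

\begin{proof}
On a set of either kind, \eqref{defY} and \eqref{defX} show that $X$ and $Y$ lie, for some $M$, in the convex set $\mathcal D$ of $C^1$ maps $\phi$ with $|\phi(s)-s|\le M$ and $M^{-1}\le\phi'\le M$. For $\phi,\psi\in\mathcal D$ we have $\|\phi^{-1}-\psi^{-1}\|_\infty\le M\|\phi-\psi\|_\infty$. So \eqref{defY}, \eqref{defX} and the Cauchy--Schwarz inequality give
\begin{equation}\label{XY}
\|X-\tilde X\|_\infty+\|Y-\tilde Y\|_\infty\le C\min\big(\|m-\tilde m\|_2,\|\theta-\tilde\theta\|_2\big).
\end{equation}
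Moreover,
\[
\|f\circ\phi\|_{L^{2,1}}\le C\|f\|_{L^{2,1}},\qquad
\|f\circ\phi-f\circ\psi\|_{L^{2,1}}\le C\|f'\|_{L^{2,1}}\|\phi-\psi\|_\infty .
\]
The first bound is a change of variables. The second follows from the first by integrating along the segment from $\psi$ to $\phi$. By density, $(f,\phi)\mapsto f\circ\phi$ is continuous from $L^{2,1}\times\mathcal D$ to $L^{2,1}$, where $\mathcal D$ has the uniform metric.

Write \eqref{ch1} as $\theta^{(j)}=g_j\circ X$ for $j=0,1,2$. By \eqref{sob} and \eqref{sup}, each $g_j$ is bounded in $L^{2,1}$ and depends continuously on $m$. Hence $\theta$ is bounded in $H^{2,1}$ and depends continuously on $m$. For $j=0,1$ we also have $\|g_j'\|_{L^{2,1}}\le C$ and $\|g_j-\tilde g_j\|_{L^{2,1}}\le C\|m-\tilde m\|_{H^{1,1}}$. The splitting
\[
\theta^{(j)}-\tilde\theta^{(j)}=(g_j-\tilde g_j)\circ X+(\tilde g_j\circ X-\tilde g_j\circ\tilde X)
\]
then gives the second inequality in \eqref{bilip}. The same argument with \eqref{ch2} and $Y$ treats the inverse map.
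\end{proof}

\subsection{The equation for the angle}
Set $w_\pm=(u\pm u_x)\circ X$. Since $(1\mp\partial_x)(u\pm u_x)=m$, these functions solve
\begin{equation}\label{w}
(\cos\theta\mp\partial_y)\,w_\pm=\sin\theta .
\end{equation}
They are the only bounded solutions, because $e^{\pm X}$ is unbounded. For $\theta\in\mathcal A$ define
\[
F(\theta)=w_--w_+=-2u_x\circ X .
\]

\begin{lemma}\label{equiv}
Let $m\in C([0,T],H^{2,1})$, and let $\theta\in C([0,T],\mathcal A)$ be its angle. Then $m$ solves \eqref{mch} if and only if, at every point $(t,y)$,
\begin{equation}\label{ode}
\theta_t=F(\theta).
\end{equation}
\end{lemma}

\begin{proof}
Let $V=u^2-u_x^2$. As $V_x=2u_xm$, equation \eqref{mch} reads $m_t+Vm_x+2q^2u_x=0$. Suppose that $m$ and $X$ are jointly $C^1$ and that
\begin{equation}\label{char}
X_t=V\circ X .
\end{equation}
Differentiating $\theta=\arctan m(t,X(t,y))$ then gives
\[
\theta_t-F(\theta)=\big[q^{-2}(m_t+Vm_x+2q^2u_x)\big]\circ X .
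\]
So it suffices to derive these suppositions from either equation.

If $m$ solves \eqref{mch}, then $m_t\in C([0,T],H^1)$, so $m$ is $C^1$. Also $q_t=mm_t/q=-(Vq)_x$ lies in $C([0,T],L^1)$. By \eqref{defY}, $Y$ is $C^1$ and $Y_t=-Vq=-VY_x$. Hence $X$ is $C^1$ and satisfies \eqref{char}.

If $\theta$ solves \eqref{ode}, then $\theta_t=-2u_x\circ X$ is jointly continuous and lies in $C([0,T],L^2)$. By \eqref{w}, $(w_+w_-)_y=-F(\theta)\sin\theta$. By \eqref{defX}, $X$ is $C^1$ and
\[
X_t=\int_y^{+\infty}F(\theta)\sin\theta\,ds=w_+w_-=V\circ X .
\]
Hence $Y$ and $m=\tan\theta\circ Y$ are $C^1$ as well.
\end{proof}

\section{Estimates on the angle equation}\label{s3}

We now study \eqref{ode} on the open sets
\[
\Omega_\delta=\{\theta\in H^{2,1}:\mathcal E(\theta)<4(1-\delta)\},\qquad 0<\delta<1 .
\]
Constants in this section depend only on $\delta$.

\subsection{The vector field}
For $\theta\in H^{2,1}$, Bogomolny's familiar argument gives
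\[
2\big(1-\cos\theta(y)\big)=\int_{-\infty}^y\theta'\sin\theta\,ds-\int_y^{+\infty}\theta'\sin\theta\,ds\le\tfrac12\mathcal E(\theta).
\]
Therefore
\begin{equation}\label{cos}
\cos\theta>\delta\quad\text{and}\quad\|\theta'\|_2<2\qquad\text{for }\theta\in\Omega_\delta .
\end{equation}
Since $\theta$ is continuous and vanishes at infinity, $|\theta|<\arccos\delta$. Thus $\Omega_\delta\subset\mathcal A$.

\begin{proposition}\label{field}
The map $F$ sends $\Omega_\delta$ into $H^{2,1}$, $F(0)=0$, and
\begin{equation}\label{lip}
\|F(\theta)-F(\tilde\theta)\|_{H^{2,1}}\le C\|\theta-\tilde\theta\|_{H^{1,1}}\qquad\text{for all }\theta,\tilde\theta\in\Omega_\delta .
\end{equation}
\end{proposition}

\begin{proof}
Let $f\in H^{1,1}$. The bounded solution of $(\cos\theta\mp\partial_y)w=f$ is
\[
w(y)=\int_{\pm(s-y)>0}e^{-|X(s)-X(y)|}f(s)\,ds .
\]
By \eqref{cos} the kernel is at most $e^{-\delta|s-y|}$. Hence $\|w\|_\infty\le\|f\|_\infty/\delta$. Young's inequality and $\langle y\rangle\le2\langle y-s\rangle\langle s\rangle$ give $\|w\|_{L^{2,1}}\le C\|f\|_{L^{2,1}}$. The derivatives of $w$ are read off from the equation:
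\begin{equation}\label{der}
\pm w'=w\cos\theta-f,\qquad \pm w''=w'\cos\theta-w\theta'\sin\theta-f' .
\end{equation}
The first identity gives $\|w\|_{H^{1,1}}\le C\|f\|_{L^{2,1}}$. In the second we use \eqref{sob} and \eqref{cos} to get $\|w\theta'\|_{L^{2,1}}\le\|\wt w\|_\infty\|\theta'\|_2\le C\|w\|_{H^{1,1}}$. Thus
\begin{equation}\label{res}
\|w\|_{H^{2,1}}\le C\|f\|_{H^{1,1}} .
\end{equation}

Taking $f=\sin\theta$ shows that $w_\pm\in H^{2,1}$ and $|w_\pm|+|w_\pm'|\le C$. Next, by \eqref{w},
\[
(\cos\theta\mp\partial_y)(w_\pm-\tilde w_\pm)=f_\pm:=(\sin\theta-\sin\tilde\theta)-(\cos\theta-\cos\tilde\theta)\,\tilde w_\pm .
\]
With $h=\theta-\tilde\theta$ we have $|f_\pm|+|f_\pm'|\le C(|h|+|h'|+|h||\tilde\theta'|)$. So $\|f_\pm\|_{H^{1,1}}\le C\|h\|_{H^{1,1}}$, again by \eqref{sob} and \eqref{cos}. Now \eqref{res} gives \eqref{lip}.
\end{proof}

If $\theta\in C([0,T],\Omega_\delta)$ solves \eqref{ode} pointwise, then $F(\theta)$ is continuous in $H^{2,1}$. Hence $\theta\in C^1([0,T],H^{2,1})$, and \eqref{ode} holds in that space.

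\subsection{Conservation of energy}

\begin{lemma}\label{energy}
If $\theta\in C([0,T],\Omega_\delta)$ solves \eqref{ode}, then $\mathcal E(\theta(t))$ is constant.
\end{lemma}

\begin{proof}
Put $U=w_++w_-$. By \eqref{w}, $F_y=2\sin\theta-U\cos\theta$ and $U_y=-F\cos\theta$. Therefore
\[
\tfrac12\partial_t\big(\theta_y^2+\sin^2\theta\big)=\theta_yF_y+F\sin\theta\cos\theta=\partial_y\big(2-2\cos\theta-U\sin\theta\big),
\]
and the right side has integral zero.
\end{proof}

\section{The existence of global solutions}\label{s4}

\subsection{Time evolution of the angle}

\begin{proposition}\label{flow}
For each $\theta_0\in\Omega_\delta$, equation \eqref{ode} has a unique solution $\theta\in C([0,+\infty),\Omega_\delta)$ with $\theta(0)=\theta_0$. Any two solutions in $\Omega_\delta$ satisfy
\begin{equation}\label{gron}
\|\theta(t)-\tilde\theta(t)\|_{H^{k,1}}\le e^{C(\delta)t}\|\theta_0-\tilde\theta_0\|_{H^{k,1}},\qquad k=1,2 .
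\end{equation}
\end{proposition}

\begin{proof}
By \eqref{lip}, $F$ is Lipschitz on the open set $\Omega_\delta\subset H^{2,1}$. Picard's theorem gives a unique maximal solution in $\Omega_\delta$, on some interval $[0,T^*)$, and Gronwall's inequality gives \eqref{gron}.

Suppose that $T^*<\infty$. By \eqref{gron} and \eqref{lip} with $\tilde\theta=0$, the derivative $\theta_t$ is bounded in $H^{2,1}$. So $\theta(t)$ converges in $H^{2,1}$ as $t\uparrow T^*$. By Lemma \ref{energy} the limit has energy $\mathcal E(\theta_0)$, and thus lies in $\Omega_\delta$. The solution then extends past $T^*$, a contradiction.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
Since $q\ge1$, we have $E(m_0)\le\|m_0\|_{H^1}^2$. Given $E(m_0)<4$, choose $\delta$ so that the angle $\theta_0$ of $m_0$ lies in $\Omega_\delta$. Let $\theta$ be the solution in Proposition \ref{flow}. By Lemmas \ref{change} and \ref{equiv}, it is the angle of a solution $m\in C([0,+\infty),H^{2,1})$ of \eqref{mch}--\eqref{data}.

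Let $\tilde m$ be another solution on $[0,T]$ with the same datum. By the same two lemmas, its angle $\tilde\theta$ is continuous in $H^{2,1}$ and solves \eqref{ode}. The set of times at which $\tilde\theta=\theta$ is closed and contains $0$. After any such time, $\tilde\theta$ stays for a while in the open set $\Omega_\delta$, where \eqref{gron} forces $\tilde\theta=\theta$. Hence $\tilde m=m$ on $[0,T]$.

The map in (a) is the composition
\[
\hat m_0\longmapsto\theta_0=\arctan\hat m_0\longmapsto\theta\longmapsto\hat m=\tan\theta .
\]
By \eqref{sup}, the first map is Lipschitz from a small ball about $\hat m_0$ into a bounded subset of $\Omega_\delta$. The second is Lipschitz by \eqref{gron} with $k=2$. The third is Lipschitz by \eqref{sup}, because $|\theta|<\arccos\delta$. This proves (a).

Continuity in (b) follows from Lemma \ref{change}, from \eqref{gron} with $k=2$, and from the compactness of $\theta([0,T])$ in $\mathcal A$. Finally, consider data in a bounded subset of $H^{2,1}$ with $E<4(1-\delta)$. Their angles remain bounded in $H^{2,1}$ for $t\le T$. So \eqref{bilip} and \eqref{gron} with $k=1$ give
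\begin{equation}\label{euler}
\sup_{0\le t\le T}\|m(t)-\tilde m(t)\|_{H^{1,1}}\le C\|m_0-\tilde m_0\|_{H^{1,1}},
\end{equation}
which completes the proof of (b).
\end{proof}

\subsection{Sharpness of the dependence on the data}

\begin{proof}[Proof of Proposition \ref{false}]
Let $B$ be the ball of radius $\rho\le1$ about the origin of $H^{2,1}$. For $m_0\in B$ we may take $\delta=1/2$, so that $1\le q\le2$ at all times. By \eqref{char}, the map $\Phi(t,x)=X(t,Y(0,x))$ is the flow of $V$, and $1/2\le\Phi_x\le2$.

By \eqref{der}, $|F(\theta)''|\le C(1+|\theta'|)$. Hence $\theta_{yy}(t)-\theta_{yy}(0)$ is bounded in $L^\infty$, uniformly for $m_0\in B$ and $t\le T$. By \eqref{ch1} there is then a constant $K=K(T)$ such that
\begin{equation}\label{trans}
\tfrac1{16}|m_0''(x)|-K\le|m_{xx}(t,\Phi(t,x))|\le16|m_0''(x)|+K\qquad\text{for a.e. }x .
\end{equation}

Take nonzero $g,h\in C_c^\infty(-1,1)$ with $H^{2,1}$ norms less than $\rho/2$, where $g$ is even and nonnegative. Put $h_n(x)=n^{-3/2}h(nx)$. Then
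\[
\|h_n\|_{H^{2,1}}<\rho/2,\qquad\|h_n''\|_2=\|h''\|_2,\qquad\|h_n\|_{H^{1,1}}\to0 .
\]
For $0\le\lambda\le1$, the superscripts $\lambda$ and $\lambda,n$ will refer to the data $\lambda g$ and $\lambda g+h_n$. For the datum $g$ we have $V(0,0)=u(0,0)^2>0$. So we can fix $t\in(0,T]$ such that $p(\lambda)=\Phi^\lambda(t,0)$ satisfies $p(1)>0=p(0)$. For every integer $N\ge1$ there are then $\lambda,\mu\in[0,1]$ with $|\lambda-\mu|=1/N$ and $p(\lambda)\ne p(\mu)$.

The intervals $I_n^\lambda=\Phi^{\lambda,n}(t,[-1/n,1/n])$ have length at most $4/n$. By \eqref{XY} and \eqref{euler}, they converge to the point $p(\lambda)$. So $I_n^\lambda$ and $I_n^\mu$ are disjoint for large $n$. By \eqref{trans}, $m^{\mu,n}_{xx}(t)$ is then bounded on $I_n^\lambda$ independently of $n$, whereas
\[
\|m^{\lambda,n}_{xx}(t)\|_{L^2(I_n^\lambda)}\ge\tfrac1{32}\|h''\|_2-O(n^{-1/2}).
\]
Therefore
\[
\liminf_{n\to\infty}\|m_{xx}^{\lambda,n}(t)-m_{xx}^{\mu,n}(t)\|_2\ge\tfrac1{32}\|h''\|_2 .
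\]
The two data lie in $B$ at distance $\|g\|_{H^{2,1}}/N$, and $N$ is arbitrary.
\end{proof}

\begin{remark}\label{time}
The Lipschitz constant in (a) must depend on $T$. Write \eqref{w} as
\[
(1\mp\partial_y)w_\pm=\sin\theta+(1-\cos\theta)w_\pm
\]
and apply \eqref{res} to the operators $1\mp\partial_y$. For small $\theta$ this gives
\[
\|F(\theta)-L\theta\|_{H^{2,1}}\le C\|\theta\|_{H^{2,1}}^3,\qquad L=-2\partial_y(1-\partial_y^2)^{-1}.
\]
By Gronwall's inequality, the solution with $\theta_0=\varepsilon g$ satisfies $\varepsilon^{-1}\hat m(t)\to e^{tL}g$ in $H^{2,1}$ as $\varepsilon\to0$, for each fixed $t$. If $g\neq0$, Plancherel's theorem shows that $\|y\,e^{tL}g\|_2$ grows linearly in $t$. So no Lipschitz bound holds uniformly on $[0,+\infty)$, even against the zero solution.
\end{remark}

\end{document}
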